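\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cl}{cl}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\Gd}{G_\delta}
\newcommand{\Fs}{F_\sigma}

\title{\scshape Matroid intersection, packing and covering\\ for matroids with a $G_\delta$ set of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Packing/Covering conjecture for infinite matroids, which is equivalent to the matroid intersection conjecture, fails in general. On countable ground sets it holds for finitary and cofinitary matroids. We prove it for every family of matroids on a countable set whose infinite circuits are governed by a $\Gd$ set of ends, and likewise for $\Fs$ sets. The members of the family need not have a common decomposition. This gives base packing and base covering theorems for the corresponding $\Psi$-matroids and for the algebraic cycle matroids of countable graphs that need not be locally finite.

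The theorem also applies to infinite families of nearly finitary matroids. For countable ground sets this answers a question of Bowler and Carmesin.
\end{abstract}

\section{Introduction}

Edmonds' intersection theorem says that a largest common independent set of two finite matroids is certified by a partition of the ground set. Nash-Williams suggested that for finitary matroids this certificate should still exist (see \cite{AZ}). His statement makes sense for all infinite matroids in the sense of \cite{axioms}.

\begin{con}[Intersection]\label{int}
If $M$ and $N$ are matroids on $E$, then some set independent in both has a partition $J_M\cup J_N$ with $\cl_M(J_M)\cup\cl_N(J_N)=E$.
\end{con}

Let $(M_k\mid k\in K)$ be a family of matroids on $E$. A \emph{packing} is a choice of disjoint spanning sets, one from each $M_k$. A \emph{covering} is a choice of independent sets, one from each $M_k$, with union $E$. Bowler and Carmesin \cite{BC} showed that Conjecture~\ref{int} is equivalent to the following statement, and also to infinite versions of the base packing and base covering theorems.

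\begin{con}[Packing/Covering]\label{pc}
For every family $(M_k\mid k\in K)$ of matroids on $E$ there is a partition $E=P\,\dot\cup\,C$ such that the restrictions $M_k|P$ have a packing and the contractions $M_k.C$ have a covering.
\end{con}

Both statements have recently been refuted by two direct sums of uniform matroids on a countable set \cite{OAI}. The problem is therefore to find out for which matroids they hold, and in particular whether they hold for the matroids that come from graphs.

Building on work of Aharoni and Ziv \cite{AZ}, Bowler and Carmesin proved Packing/Covering for families with only countably many circuits. From a theorem of Aigner-Horev, Carmesin and Fr\"ohlich \cite{ACF} they deduced it for finite families of nearly finitary matroids, and they asked whether it holds for infinite such families \cite[Section~4]{BC}. Jo\'o proved Intersection for two countable matroids each of which is nearly finitary or nearly cofinitary \cite{Joo1}. He then proved Packing/Covering for all families on a countable set whose members are direct sums of a finitary and a cofinitary matroid \cite{Joo2}.\footnote{Proofs for all finitary matroids and for all matroids were announced in arXiv:2501.04321 and arXiv:2607.08802. We use neither; the second is incompatible with \cite{OAI}.}

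Graphs give rise to many matroids that are far from being finitary or cofinitary. If $G$ is locally finite and $\Psi$ is a Borel set of its ends, then the topological circles that use only ends in $\Psi$ are the circuits of a matroid $M_\Psi(G)$ \cite{games}. The finitary and the cofinitary cycle matroid are the extreme cases, in which $\Psi$ contains no end or every end. For matroids with such a mixture of ends, the earlier results \cite{trees,bureau} assume that the two matroids have a \emph{common} decomposition along 2-separations. We remove all assumptions on how the matroids are related, for the sets $\Psi$ that are $\Gd$ and for those that are $\Fs$. It is convenient to describe the ends without reference to a graph.

\begin{dfn}\label{boundary}
A \emph{boundary} for a matroid $M$ on a countable set $E$ is a pair $(\hat E,\Psi)$. Here $\hat E\supseteq E$ is a compact metrisable zero-dimensional space in which the points of $E$ are isolated, $\Psi\se\hat E\sm E$, and
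\begin{itemize}
\item[(B1)] $U\cap E$ has finite connectivity in $M$ for every clopen $U\se \hat E$;
\item[(B2)] the closure in $\hat E$ of each circuit is contained in $E\cup\Psi$;
\item[(B3)] the closure in $\hat E$ of each cocircuit is disjoint from $\Psi$.
\end{itemize}
We call $M$ a \emph{$\Gd$-matroid} if it has a boundary in which $\Psi$ is a $\Gd$ set.

A matroid $M'$ on $E$ is a \emph{finite lift} of $M$ if $\cl_{M'}(X)\se\cl_M(X)$ for all $X$, and every $M'$-independent set can be made $M$-independent by deleting finitely many elements. We call $M$ \emph{nearly $\Gd$} if it has a finite lift that is a $\Gd$-matroid. The duals of these matroids are called \emph{$\Fs$-matroids} and \emph{nearly $\Fs$}, respectively.
\end{dfn}

Passing to the dual replaces $\Psi$ by its complement in $\hat E\sm E$, which explains the last two names. Our main result is the following.

\begin{thm}\label{main}
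Let $(M_k\mid k\in K)$ be any family of matroids on a countable set. If every $M_k$ is a direct sum of nearly $\Gd$ matroids, then the family satisfies Packing/Covering. The same is true with $\Fs$ in place of $\Gd$.
\end{thm}

\begin{cor}\label{intcor}
Let $M$ and $N$ be matroids on the same countable set. If $M$ is a direct sum of nearly $\Gd$ matroids and $N$ is a direct sum of nearly $\Fs$ matroids, then they satisfy Intersection.
\end{cor}

Countable finitary and cofinitary matroids are both $\Gd$ and $\Fs$, so Theorem~\ref{main} contains the theorem of \cite{Joo2}. It also answers the question from \cite{BC} for countable ground sets, and it applies to graphs.

\begin{cor}\label{examples}
A family of matroids on a countable set satisfies Packing/Covering if each member is of one of the following kinds:
\begin{enumerate}
\item a nearly finitary or cofinitary matroid;
\item $M_\Psi(G)$, where $G$ is locally finite and $\Psi$ is a $\Gd$ set of ends;
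\item the algebraic cycle matroid of a countable graph.
\end{enumerate}
The graphs may be different for different members, and their edge sets may be identified in any way.
\end{cor}

For example, the algebraic cycle matroid of the tree with all degrees $\aleph_0$ is connected, has uncountably many circuits, and is neither nearly finitary nor nearly cofinitary.

The proof constructs a packing in $\omega$ steps, as in \cite{Joo1,Joo2}. There one can ensure that an element is spanned by fixing a finite circuit, or else rely on compactness. Here neither is available, and fixing an infinite circuit may destroy every packing. Instead we make an element depend only on the part of the matroid behind a finite separation, cut that part off, and treat it in the same way. The separations are chosen so that every infinite chain of such dependencies converges into $\Psi$, where no cocircuit can follow it. The two main tools are Lemma~\ref{split}, which shows that we can afford to cut along a finite separation, and Proposition~\ref{key}, which finds the separation. The proof of the latter adapts Jo\'o's idea \cite{Joo1} of augmenting in a fixed order of priority and examining what is reachable from the elements that are never spanned.

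We do not settle the problem for all Borel sets $\Psi$. In particular, our method does not allow arbitrary $\Gd$- and $\Fs$-matroids in the same family, and it needs a countable ground set.

Section~\ref{prelim} collects the facts we need about matroids. In Section~\ref{cowaves} we reformulate Packing/Covering and prove the cutting lemma. Section~\ref{positions} contains Proposition~\ref{key}, and Section~\ref{proof} the proof of Theorem~\ref{main}. In Section~\ref{graphs} we turn to base packing and covering in graphs, and Section~\ref{overview} summarises what is left.

\section{Preliminaries}\label{prelim}

\subsection{Basic matroid theory}

Our terminology follows \cite{axioms} for matroids and \cite{Diestel} for graphs. We write $M|X$ and $M.X$ for the restriction and the contraction onto $X$, and $M\sm X$ and $M/X$ for the deletion and the contraction of $X$. The following facts will be used without comment. A set is spanning if and only if it meets every cocircuit. Every circuit or cocircuit of a minor of $M$ is contained in a circuit or cocircuit of $M$, respectively. A set $I\se X$ is independent in $M.X$ if and only if no circuit $C$ satisfies $\emptyset\neq C\cap X\se I$. If $z\in\cl(X+y)\sm\cl(X)$, then $y\in\cl(X+z)$.

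A matroid $N$ on the ground set of $M$ is a \emph{quotient} of $M$ if $\cl_M(X)\se\cl_N(X)$ for all $X$. In that case spanning sets of $M$ span $N$, and independent sets of $N.X$ are independent in $M.X$. If $Z'$ spans $Z$ and $Y$ is disjoint from both, then $(M/Z')|Y$ is a quotient of $(M/Z)|Y$.

The \emph{nullity} $n_M(X)\in\mathbb N\cup\{\infty\}$ is the number of elements of $X$ outside a base of $M|X$. It is monotone in $X$. If $B$ spans $Z$ and $I$ is disjoint from both, then
\begin{equation}\label{null}
n_{M/Z}(I)\le n_{M/B}(I)\le n_M(I\cup B).
\end{equation}
The \emph{connectivity} of $A\se E(M)$ is $\kappa_M(A)=n_M(B\cup B')$, where $B$ and $B'$ are bases of $M|A$ and $M\sm A$. Bruhn and Wollan \cite{BW} showed that it does not depend on the choice of these bases, is the same in $M^*$, and does not increase when we pass to a minor.

\begin{lem}\label{conn}
Suppose that $\kappa_M(A)$ is finite.
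\begin{enumerate}
\item If $z$ is a coloop of $M|A$ but not of $M$, then $\kappa_{M\sm z}(A-z)=\kappa_M(A)-1$.
\item If $Y$ is spanning, then $A\sm Y$ has finite rank in $M/(Y\cap A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B$ and $B'$ be as above. In (1), $B-z$ is a base of $M|(A-z)$ and $(B-z)\cup B'$ spans $z$, so removing $z$ lowers the nullity of $B\cup B'$ by one. In (2), choose $B$ to extend a base $B_0$ of $M|(Y\cap A)$. Then $B_0\cup B'$ is spanning, so $|B\sm B_0|\le\kappa_M(A)$.
\end{proof}

The \emph{finitarisation} $M^{\rm fin}$ is the matroid whose circuits are the finite circuits of $M$. The matroid $M$ is \emph{nearly finitary} if every base of $M$ can be extended to a base of $M^{\rm fin}$ by finitely many elements \cite{ACF}, and \emph{nearly cofinitary} if $M^*$ is nearly finitary.

\begin{lem}\label{classes}
\begin{enumerate}
\item If $M'$ is a finite lift of $M$, then $M'/Z\sm Y$ is a finite lift of $M/Z\sm Y$. Minors of $\Gd$-matroids are $\Gd$-matroids. Hence the nearly $\Gd$ and the nearly $\Fs$ matroids are closed under taking minors.
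\item Countable finitary and cofinitary matroids are $\Gd$-matroids and $\Fs$-matroids. Countable nearly finitary matroids are nearly $\Gd$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The inclusion of closures passes to minors. Let $I$ be independent in $M'/Z\sm Y$ and let $B$ be a base of $M'|Z$. Then $n_M(I\cup B)$ is finite and $B$ spans $Z$ in $M$, so $n_{M/Z}(I)$ is finite by \eqref{null}. A boundary for a minor is obtained by removing the isolated points that are not in its ground set.

(2) Finite sets have finite connectivity. So we may take for $\hat E$ the one-point compactification of $E$, putting the new point into $\Psi$ in the cofinitary case only. Now let $M$ be nearly finitary. We show that $M^{\rm fin}$ is a finite lift of $M$. Let $J$ be independent in $M^{\rm fin}$, and extend a base $J_0$ of $M|J$ to a base $B$ of $M$. As $B\sm J_0$ is independent in $M/J$, every circuit in $B\cup J$ lies in $J$. So $B\cup J$ is independent in $M^{\rm fin}$. Since $M^{\rm fin}/B$ has finite rank, $J\sm J_0$ is finite.
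\end{proof}

\subsection{Exchange chains}

We use the usual simultaneous exchange along a shortest path in the following form.

\begin{lem}\label{exchange}
Let $y_1,\dots,y_k$ be distinct coloops of $M|X$ and let $z_1,\dots,z_k\in\cl(X)\sm X$. Suppose that $z_i\notin\cl(X-y_i)$ for all $i$, and that $z_j\in\cl(X-y_i)$ whenever $i<j$. Then $X'=(X\sm\{y_1,\dots,y_k\})\cup\{z_1,\dots,z_k\}$ has the same closure as $X$, and the $z_i$ are coloops of $M|X'$.
\end{lem}
\begin{proof}
Contract $X\sm\{y_1,\dots,y_k\}$. The $y_i$ are then independent, and the fundamental circuit of $z_j$ with respect to them contains $y_j$ but no $y_i$ with $i<j$. By downward induction on $j$, the sets $\{z_j,\dots,z_k\}$ and $\{y_j,\dots,y_k\}$ span each other. So the $z_i$ form a base of the flat spanned by the $y_i$.
\end{proof}

\section{The Packing/Covering conjecture and cowaves}\label{cowaves}

We need the following reductions. Here $U_{1,K}$ is the uniform matroid of rank one on $K$.

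\begin{prop}[{\cite[Section~3]{BC}}]\label{reductions}
Two matroids $M$ and $N$ satisfy Intersection if and only if $(M,N^*)$ satisfies Packing/Covering. The pair $(M,N)$ satisfies Packing/Covering if and only if $(M^*,N^*)$ does. A family $(M_k\mid k\in K)$ on $E$ satisfies Packing/Covering if and only if the pair $\bigl(\bigoplus_{k\in K}M_k,\ \bigoplus_{e\in E}U^*_{1,K}\bigr)$ on $E\times K$ does.
\end{prop}

It saves notation to regard a pair of matroids as a single matroid on two copies of the ground set.

\begin{dfn}
A \emph{paired matroid} is a matroid $M$ on a countable set $E$ together with a partition of $E$ into \emph{pairs} $\{x,\bar x\}$. A set is \emph{symmetric} if it is a union of pairs. A \emph{transversal} of a symmetric set $Q$ is a subset of $Q$ containing exactly one element of each of its pairs.

A symmetric set $Q$ is a \emph{cowave} if it has a transversal that is independent in $M.Q$. It is a \emph{near-cowave} if it has a transversal of finite nullity in $M.Q$. We call $M$ \emph{dense} if $\emptyset$ is its only cowave.
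\end{dfn}

Cowaves are dual to the waves of \cite{AZ,BC}, and the next lemma is the counterpart of the basic facts about waves.

\begin{lem}\label{basic}
Let $M$ be a paired matroid.
\begin{enumerate}
\item If $Q$ is a cowave of $M$ and $Q'$ is a cowave of $M\sm Q$, then $Q\cup Q'$ is a cowave of $M$. The same holds for near-cowaves.
\item There is a largest cowave $Q$, and $M\sm Q$ is dense.
\item If $M$ is dense, then so is every quotient of $M$, and so is $M.Q$ for every symmetric $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $I$ be independent in $M.Q$ and $I'$ independent in $(M\sm Q).Q'$. A circuit $C$ with $C\cap(Q\cup Q')\se I\cup I'$ must avoid $Q$, and then it must avoid $Q'$. So $I\cup I'$ is independent in $M.(Q\cup Q')$, which gives both statements.

(2) Well-order the cowaves as $Q_\alpha$, with witnessing transversals $T_\alpha$, and let $Q$ be their union. The union $T$ of the sets $T_\alpha\sm\bigcup_{\beta<\alpha}Q_\beta$ is a transversal of $Q$. Suppose that a circuit $C$ satisfies $\emptyset\ne C\cap Q\se T$. For the least $\alpha$ such that $C$ meets $Q_\alpha$ we get $C\cap Q_\alpha\se T_\alpha$, a contradiction. So $Q$ is a cowave, and $M\sm Q$ is dense by (1).

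(3) A cowave of any of these matroids is a cowave of $M$.
\end{proof}

We will show that a dense paired matroid built from nearly $\Gd$ matroids has a spanning transversal. The lemmas in the rest of this section hold for arbitrary matroids. Corollary~\ref{near} is a form of the almost intersection theorem of \cite{almost}, and Lemma~\ref{lift} is a variant of a lemma from \cite{Joo1}.

\begin{lem}\label{augbase}
Let $M$ be dense, and let $B$ be a base that includes a pair. Then there is a base that includes the same pairs as $B$ except one, and is disjoint from the same pairs as $B$ except one.
\end{lem}
\begin{proof}
Let $b_0,\bar b_0\in B$. For $b\in B$ let $D_b$ be the fundamental cocircuit of $b$. Define a digraph on $B$ with an arc from $b$ to $\bar c$ whenever $c\in D_b-b$ and $\bar c\in B$. Call $b$ \emph{final} if there is some $c\in D_b-b$ with $\bar c\notin B$. Let $Z$ be the set of vertices reachable from $b_0$, and let $Q$ be the union of the pairs that meet $Z$. If no vertex of $Z$ is final, then $D_b\se Q$ for all $b\in Z$. Then $Z$ is independent in $M.Q$, so $Q$ is a nonempty cowave, which is impossible.

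So there is a shortest path $b_0\dots b_k$ to a final vertex. Let $c_k$ witness that $b_k$ is final, and put $c_i=\bar b_{i+1}$ for $i<k$. Then $c_i\in D_{b_i}$, and $c_j\notin D_{b_i}$ for $i<j$ because the path is shortest. By Lemma~\ref{exchange}, replacing the $b_i$ with the $c_i$ gives a base. It contains exactly one element of the pair of $b_0$ and of the pair of $c_k$. It meets every other pair in as many elements as $B$ does.
\end{proof}

\begin{cor}\label{near}
If $M$ is dense and $Q$ is a near-cowave, then $M.Q$ has a spanning transversal.
\end{cor}
\begin{proof}
The dense matroid $M.Q$ has a base that is disjoint from only finitely many pairs. A base for which this number is least includes no pair, by Lemma~\ref{augbase}. Extend it to a transversal.
\end{proof}

\begin{lem}\label{lift}
Let $N$ be a matroid on $E+y$, where $E$ is partitioned into pairs, and suppose that $N/y$ is dense. If $Q$ is a cowave of $N\sm y$, then $(N\sm y).Q$ has a spanning transversal.
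\end{lem}
\begin{proof}
Contracting $E\sm Q$, we may assume that $Q=E\neq\emptyset$. Extend an independent transversal of $N\sm y$ to a base $B$ of $N\sm y$. If $B$ is a transversal we are done, so suppose that $B$ includes a pair. Either $B$ or some set $B-u$ is a base of $N/y$. As $N/y$ is dense, none of its bases meets every pair. So this base is of the form $B-u$ with $\bar u\notin B$. It still includes a pair, and it is disjoint from exactly one pair. Now Lemma~\ref{augbase} gives a base of $N/y$ that meets every pair, a contradiction.
\end{proof}

For a matroid $N$ and a set $A$ we write
\[
N^A=N|(A\cap E(N))\ \oplus\ N/(A\cap E(N))
\]
for the result of \emph{cutting} $N$ along $A$. Cutting can create cowaves. The next lemma shows that for a finite separation we can get rid of them by packing part of the original matroid.

\begin{lem}\label{split}
Let $M$ be dense and let $\kappa_M(A)$ be finite. Then there is a symmetric set $Q$ such that $M.Q$ has a spanning transversal and $(M\sm Q)^A$ is dense.
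\end{lem}
\begin{proof}
Choose a near-cowave $Q$ for which $\kappa_{M\sm Q}(A\sm Q)$ is least. Adding the largest cowave of $M\sm Q$ to $Q$, we may assume by Lemma~\ref{basic} that $N=M\sm Q$ is dense. By Corollary~\ref{near}, it remains to show that $N^A$ is dense.

Suppose that $Q'$ is a nonempty cowave of $N^A$, with witnessing transversal $I$. Put $A'=A\sm Q$, $Y=E(N)\sm Q'$ and $J=I\cap A'$. Then $J$ is independent in $N/(A'\cap Y)$, and $I\sm J$ is independent in $N/(A'\cup Y)$. The second fact gives $n_{N/Y}(I)=n_{N/Y}(J)$. Let $B_0$ be a base of $N|(A'\cap Y)$ and $B'$ a base of $N\sm A'$. Then $B_0\cup B'$ spans $Y$, and $J\cup B_0$ is an independent subset of $A'$. By \eqref{null},
\[
n_{N/Y}(I)=n_{N/Y}(J)\le n_N(J\cup B_0\cup B')\le\kappa_N(A').
\]
So $Q'$ is a near-cowave of $N$, and hence $Q\cup Q'$ is a near-cowave of $M$.

Since $N$ is dense, $n_{N/Y}(J)$ is not zero. So some $z\in J$ is not a coloop of $N|(Y\cup J)$. But $z$ is a coloop of the restriction to $A'\cap(Y\cup J)$. Lemma~\ref{conn}(1), applied in $N|(Y\cup J)$, and monotonicity under minors now give $\kappa_{N|Y}(A'\cap Y)<\kappa_N(A')$. Thus $Q\cup Q'$ contradicts the choice of $Q$.
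\end{proof}

\section{Spanning a set behind a finite separation}\label{positions}

Throughout this section, $M$ is a dense paired matroid on $E$, and $\emptyset=O_0\se O_1\se O_2\se\cdots$ are sets of finite connectivity in $M$.

Let $S$ and $R$ be disjoint subsets of $E$ and let $n\ge0$. We think of $S$ as already chosen and of $R$ as undecided. The \emph{layers} of $R$ at level $n$ are, in this order, the sets $R\cap(O_i\sm O_{i-1})$ for $1\le i\le n$ and the set $R\sm O_n$. We define a matroid on $R$ by
\[
M_n[S,R]=\bigoplus_{Y\text{ a layer}}\bigl(M/(S\cup Y^-)\bigr)|Y,
\]
where $Y^-$ is the union of the layers before $Y$.

\begin{dfn}
A \emph{position of level $n$} is a pair $(S,R)$ such that $R$ is symmetric, $S$ is a transversal of $E\sm R$, the set $S\cup R$ spans $M$, and $M_n[S,R]$ is dense. Its \emph{active set} is $X=S\cup(R\cap O_n)$.
\end{dfn}

For example, $(\emptyset,E)$ is a position of level $0$. In a position, the undecided part of the active set has been cut off from the other undecided elements. We first describe the ways in which we will move between positions.

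\begin{lem}\label{freeze}
Let $L=M_n[S,R]$, where $R$ is symmetric. Let $Q\se R$ be symmetric, let $T$ be a spanning transversal of $L.Q$, and put $R'=R\sm Q$. Then $S\cup((T\cup R')\cap O_i)$ spans $R\cap O_i$ in $M$ for each $i\le n$, and $S\cup T\cup R'$ spans $R$. Moreover, $M_n[S\cup T,R']$ is a quotient of $L\sm Q$.
\end{lem}
\begin{proof}
The set $T\cup R'$ spans each summand of $L$, so the first two statements follow by induction along the layers. They show that, in each layer, the set contracted in $M_n[S\cup T,R']$ spans the set contracted in $L$.
\end{proof}

\begin{lem}\label{release}
Suppose that $R$ is symmetric, that $M_n[S,R]$ is dense, and that $y\in S$ is spanned by $(S-y)\cup R$. Let $Q$ be the largest cowave of $L=M_n[S-y,R]$. Then $L.Q$ has a spanning transversal $T$, and $M_n[(S-y)\cup T,R\sm Q]$ is dense.
\end{lem}
\begin{proof}
Let $Y$ be the first layer such that $(S-y)\cup Y^-\cup Y$ spans $y$. Contracting $y$ has no effect on the summands before $Y$, where $y$ is not spanned, or on those after $Y$, where it is spanned by what has been contracted. Let $N$ be obtained from $L$ by replacing the summand on $Y$ with $\bigl(M/((S-y)\cup Y^-)\bigr)|(Y+y)$. Then $N\sm y=L$ and $N/y=M_n[S,R]$, so $T$ exists by Lemma~\ref{lift}. The last statement follows from Lemmas~\ref{basic} and~\ref{freeze}.
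\end{proof}

\begin{cor}\label{decide}
For each $x\in E$ there is a position $(S,R)$ of level $0$ with $x\notin R$.
\end{cor}
\begin{proof}
The element $\bar x$ is not a coloop, since $\{x,\bar x\}$ is not a cowave. Also $M/\{x,\bar x\}$ is dense. Apply Lemma~\ref{release} with $n=0$, $S=\{x,\bar x\}$, $R=E\sm S$ and $y=\bar x$. By Lemma~\ref{freeze}, $(T+x,R\sm Q)$ is a position.
\end{proof}

\begin{lem}[Raising the level]\label{raise}
For every position $(S,R)$ of level $n$, with active set $X$, there is a position $(S',R')$ of level $n+1$, with active set $X'$, such that $S\se S'$ and $X'\cap X$ spans $X$.
\end{lem}
\begin{proof}
The set $A=R\cap O_{n+1}$ has finite connectivity in $L=M_n[S,R]$, since it includes all layers but the last and the last summand is a minor of $M$. Lemma~\ref{split} gives a symmetric set $Q$ and a spanning transversal $T$ of $L.Q$ such that $(L\sm Q)^A$ is dense. Put $S'=S\cup T$ and $R'=R\sm Q$. By Lemma~\ref{freeze}, $S'\cup R'$ spans $M$ and $X'\cap X$ spans $X$. The same lemma shows that, in each of the $n+2$ layers, the set contracted in $M_{n+1}[S',R']$ spans the set contracted in $(L\sm Q)^A$. So $M_{n+1}[S',R']$ is a quotient of $(L\sm Q)^A$, and is dense.
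\end{proof}

The \emph{exchange digraph} of a position $(S,R)$ with active set $X$ has vertex set $E\sm(S\cup R)$. Thus $\bar x\in S$ for every vertex $x$. There is an arc from $x$ to $z$ if
\[
z\in\cl(X)\sm\cl(X-\bar x).
\]
A vertex $x$ is \emph{terminal} if $\bar x\in\cl(X-\bar x)$. Otherwise $\bar x$ is a coloop of $M|X$.

\begin{lem}[Augmenting]\label{augment}
Let $(S,R)$ be a position of level $n$ with active set $X$. Let $x_0\notin\cl(X)$ be a vertex, and let $x_0\dots x_k$ be a shortest path from $x_0$ to a terminal vertex. Then there is a position $(S',R')$ of level $n$, with active set $X'$, such that
\[
(S\sm\{\bar x_0,\dots,\bar x_k\})+x_0\se S'
\]
and $X'\cap(X\cup\{x_1,\dots,x_k\})$ spans $X$.
\end{lem}
\begin{proof}
Put $Y=\{\bar x_0,\dots,\bar x_{k-1}\}$, $Z=\{x_1,\dots,x_k\}$, $S_1=(S\sm Y)\cup Z$ and $X_1=(X\sm Y)\cup Z$. As the path is shortest, Lemma~\ref{exchange} applies with $y_i=\bar x_{i-1}$ and $z_i=x_i$. So $\cl(X_1)=\cl(X)$, and $Z$ consists of coloops of $M|X_1$.

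We claim that $M_n[S_1,R]=M_n[S,R]$. The last summands agree because $\cl(X_1)=\cl(X)$. The other summands are minors of $M|X$ and $M|X_1$, respectively. Contracting a coloop is the same as deleting it, so in both cases they agree with the corresponding summands of $M_n[S\sm Y,R]$.

The element $y=\bar x_k$ lies in a circuit of $M|X$, and this circuit avoids the coloops in $Y$. So $X_1-y$ spans $y$, and hence it spans $X$. Apply Lemma~\ref{release} to $S_1$, $R$ and $y$ to obtain $Q$ and $T$. Put
\[
S'=(S_1-y)\cup T\cup\{x_0\}\qquad\text{and}\qquad R'=R\sm Q.
\]
Then $S'$ is a transversal of $E\sm R'$. The matroid $M_n[S',R']$ is dense, as it is a quotient of $M_n[S'-x_0,R']$. By Lemma~\ref{freeze}, $X'\cap(X_1-y)$ spans $X_1-y$ and therefore $X$, and $S'\cup R'$ spans $R$. So $S'\cup R'$ spans $M$.
\end{proof}

\begin{prop}\label{key}
Suppose that $\bigcup_nO_n=E$ and that every circuit of $M$ is contained in some $O_n$. Then for each $j$ there is a position whose active set spans $O_j$.
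\end{prop}
\begin{proof}
Enumerate $E$ as $e_1,e_2,\dots$. We construct positions $(S_t,R_t)$ with active sets $X_t$, starting from $(\emptyset,E)$ at level $0$. Suppose that $(S_t,R_t)$ has level $n$. If one of $e_1,\dots,e_n$ is a vertex outside $\cl(X_t)$ from which a terminal vertex can be reached, we apply Lemma~\ref{augment} to the first such vertex. Otherwise we apply Lemma~\ref{raise}.

The flats $\cl(X_t)$ increase with $t$. Each augmentation at level $n$ spans a further one of $e_1,\dots,e_n$, so the level tends to infinity. Once the level is at least $j$, the set $X_t$ includes $(S_t\cup R_t)\cap O_j$. Then $O_j\sm X_t$ has finite rank in $M/X_t$, by Lemma~\ref{conn}(2). This rank drops whenever a further element of $O_j$ becomes spanned. Therefore
\begin{equation}\label{stable}
\text{for each $j$, the set $O_j\cap\cl(X_t)$ is eventually constant.}
\end{equation}
So it suffices to show that every element lies in some $\cl(X_t)$. Call an element \emph{lost} if it does not, and suppose for a contradiction that there are lost elements.

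Let $u=e_i$ be lost. Choose a time $t_u$ at which the level $n$ satisfies $n\ge i$ and $u\in O_n$, and by which all those of $e_1,\dots,e_i$ that are not lost have been spanned. For $t\ge t_u$, the element $u$ is a vertex of the exchange digraph, since otherwise it would be in $X_t$. Let $W_t(u)$ be the set of vertices reachable from $u$ at time $t$. It contains no terminal vertex, as otherwise the next step would span a lost element.

\medskip\noindent\emph{Claim. For $t\ge t_u$ we have $W_t(u)\se W_{t+1}(u)$.}\smallskip

If the step at time $t$ is an augmentation along $x_0\dots x_k$, put $Z=\{x_1,\dots,x_k\}$. This path avoids $W_t(u)$, because all its vertices can reach a terminal vertex. If the step raises the level, put $Z=\emptyset$. In either case every element of $W_t(u)$ is still a vertex at time $t+1$, and $X''=X_{t+1}\cap(X_t\cup Z)$ spans $X_t$.

Let $x\in W_t(u)$ and $H=\cl(X_t-\bar x)$. Then $\bar x\notin H$. There is no arc from $x$ to $Z$, so $Z\se H$ and hence $X''-\bar x\se H$. If some $w\in H$ were not spanned by $X''-\bar x$, then exchange would give $\bar x\in\cl((X''-\bar x)+w)\se H$. So
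\begin{equation}\label{hyper}
H\se\cl(X_{t+1}-\bar x).
\end{equation}
Now suppose that $x$ also lies in $W_{t+1}(u)$, and that there is an arc from $x$ to $z$ at time $t$. Then $\bar x\in\cl(H+z)$. Since $x$ is not terminal at time $t+1$, \eqref{hyper} implies that $z\notin\cl(X_{t+1}-\bar x)$. So the arc is still present at time $t+1$. The claim follows by induction along the paths starting at $u$.

\medskip
Let $W$ be the union of the sets $W_t(u)$ over all lost $u$ and all $t\ge t_u$. Put $\overline W=\{\bar x\mid x\in W\}$ and $Q=W\cup\overline W$. By the claim, each element of $W$ is a vertex at all large times. So $W$ and $\overline W$ are disjoint, and $\overline W$ is a transversal of $Q$. As $Q$ is nonempty, it is not a cowave. Hence there is a circuit $C$ that avoids $W$ and contains $\bar x$ for some $x\in W$.

Choose $j$ with $C\se O_j$. All lost elements lie in $W$, so by \eqref{stable} we have $C\se\cl(X_t)$ for all large $t$. Fix such a time $t$ at which the level is at least $j$ and $x\in W_t(u)$ for some lost $u$ with $t_u\le t$. Each $z\in C-\bar x$ lies in $X_t-\bar x$ or is a vertex. In the second case there is no arc from $x$ to $z$, since $z\notin W$. So in both cases $z\in\cl(X_t-\bar x)$. Thus $X_t-\bar x$ spans $\bar x$, and $x$ is a terminal vertex in $W_t(u)$. This is the desired contradiction.
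\end{proof}

\section{Packing/Covering for nearly $\Gd$ matroids}\label{proof}

\begin{thm}\label{dense}
Let $M$ be a dense paired matroid that is a direct sum of nearly $\Gd$ matroids. Then $M$ has a spanning transversal.
\end{thm}
\begin{proof}
Write $M=\bigoplus_kM_k$, with countably many summands. For each $k$ fix a finite lift $M_k'$ of $M_k$ and a boundary $(\hat E_k,\Psi_k)$ for $M'_k$ in which $\Psi_k$ is $\Gd$. The set $\hat E_k\sm(E(M_k)\cup\Psi_k)$ is then a union of closed sets $F_{k,1},F_{k,2},\dots$.

\medskip\noindent\textbf{Cells.}
We run a recursion of length $\omega$ in which a set $S$ grows, a set $R$ shrinks, and we build a rooted forest of \emph{cells}. A cell $c$ has a matroid $N_c$ on a set $E_c$, which is fixed when $c$ is created. It also has disjoint subsets $Z_c$ and $R_c$ of $E_c$. These start as $\emptyset$ and $E_c$; later $Z_c$ grows and $R_c$ shrinks. The children of a cell have ground sets inside its own, and they are ordered by their creation.

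Initially $S=\emptyset$ and $R=E$, and for each $k$ there is one root, of depth $0$, with matroid $M_k$. Each step creates finitely many cells, whose ground sets lie in $R$. We maintain the following.
\begin{itemize}
\item[(I1)] $R$ is symmetric and is the disjoint union of the sets $R_c$. The set $S$ is a transversal of $E\sm R$. The matroid $L=\bigoplus_c(N_c/Z_c)|R_c$ is dense.
\item[(I2)] $Z_c\cup R_c$ spans $N_c$. Each element of $Z_c$ lies in $S$ or in the ground set of a child of $c$.
\item[(I3)] If $d$ is a child of $c$, then $(N_c/Z)|E_d$ is a quotient of $N_d$ for some set $Z$ each of whose elements lies in $S$ or in the ground set of an earlier child of $c$.
\item[(I4)] Let $d$ be a cell of depth $m+1$ in the $k$th tree. Then $N_d$ is a minor of $M_k'$. If $m\ge1$, then $E_d$ is contained in a clopen subset of $\hat E_k$ that avoids $F_{k,m}$.
\end{itemize}
Suppose that $R'\se R$ is symmetric, $S'$ is a transversal of $R\sm R'$, and $S'\cup R'$ spans $L$. To \emph{commit to} $(S',R')$ means to add $S'$ to $S$ and replace $R$ by $R'$, and for each cell $c$ to add $S'\cap R_c$ to $Z_c$ and replace $R_c$ by $R_c\cap R'$. This preserves (I2)--(I4), and replaces $L$ by $(L/S')|R'$. Each step performs a task of one of three kinds.

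\medskip\noindent\textbf{Task 1: given $x\in E$, ensure that $x\notin R$.}
If $x\in R$, apply Corollary~\ref{decide} to $L$ and commit to the resulting position.

\medskip\noindent\textbf{Task 2: given a root $c$, ensure that $Z_c$ spans $N_c$.}
Say $N_c=M_k$. Let $L'$ be obtained from $L$ by replacing the summand of $c$ with $(M_k'/Z_c)|R_c$, and let $Q$ be the largest cowave of $L'$. By Lemma~\ref{classes}(1), $Q$ is a near-cowave of $L$. So $L.Q$ has a spanning transversal $T$, by Corollary~\ref{near}. Commit to $(T,R\sm Q)$. Using the new values of $Z_c$ and $R_c$, create a child of $c$ with matroid $(M_k'/Z_c)|R_c$, and then move all of $R_c$ into $Z_c$.

The new matroid $L$ is a quotient of $L'\sm Q$, so it is dense. The other invariants are clear, and $Z_c$ now spans $N_c$.

\medskip\noindent\textbf{Task 3: given a cell $c$ of depth $m\ge1$ and $e\in E_c$, ensure that $Z_c$ spans $e$ in $N_c$.}
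Say $c$ is in the $k$th tree. Choose clopen sets $\emptyset=U_0\se U_1\se\cdots$ with union $\hat E_k\sm F_{k,m}$. By (B2) and compactness, every circuit of a minor of $M'_k$ lies in some $U_i$. Together with (I2), this gives a $j\ge 1$ such that $Z_c\cup(R_c\cap U_j)$ spans $e$ in $N_c$.

Put $O_0=\emptyset$, and for $i\ge1$ put
\[
O_i=(R\sm R_c)\cup(R_c\cap U_i).
\]
By (B1) and (I4), these sets have finite connectivity in $L$. Their union is $R$, and every circuit of $L$ lies in one of them. So Proposition~\ref{key}, applied to $L$, gives a position $(S',R')$ of some level $n$ whose active set spans $O_j$ in $L$.

Commit to $(S',R')$. Then, for $i=1,\dots,n$ in turn, create a child of $c$ with matroid $(N_c/Z_c)|(R_c\cap U_i)$, using the current values of $Z_c$ and $R_c$, and move $R_c\cap U_i$ from $R_c$ into $Z_c$. The new matroid $L$ is the matroid $L_n[S',R']$ formed from the old one, so it is dense. The other invariants hold by construction. The set $Z_c$ now includes the part of the active set that lies in the old $R_c$. So it spans the old set $R_c\cap U_j$ in $N_c$, and hence it spans $e$.

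\medskip\noindent\textbf{The limit.}
Only countably many tasks ever arise, so we can schedule them in such a way that each is performed. Let $S$ and $Z_c$ now denote the unions of these sets over all steps. By Task~1, $S$ is a transversal of $E$, and each element of $E$ lies in only finitely many of the sets $E_c$. By Tasks~2 and~3, $Z_c$ spans $N_c$ for every cell $c$.

Let $D$ be a cocircuit of some $N_c$ that avoids $S$. We claim that $D$ includes a cocircuit of $N_d$ for some child $d$ of $c$. Indeed, $D$ meets $Z_c$, so by (I2) it meets the ground set of a child. Let $d$ be the first such child, and take $Z$ as in (I3). Then $Z\cup(E_d\sm D)$ lies in the hyperplane $E_c\sm D$ of $N_c$, while $E_d$ does not. So $E_d\sm D$ does not span $(N_c/Z)|E_d$. By (I3) it does not span $N_d$ either, which proves the claim.

Suppose that $S$ does not span $M$. Then it avoids a cocircuit $D_0$ of some $M_k$. Applying the claim repeatedly, we obtain sets $D_0\supseteq D_1\supseteq D_2\supseteq\cdots$ such that $D_m$ is a cocircuit of the matroid of a cell of depth $m$ in the $k$th tree. By compactness, the closures of the $D_m$ in $\hat E_k$ have a common point $\omega$.

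The intersection of the sets $D_m$ is empty and the points of $E(M_k)$ are isolated, so $\omega\notin E(M_k)$. By (I4), the closure of $D_{m+1}$ avoids $F_{k,m}$ for each $m\ge1$. Hence $\omega\in\Psi_k$. But $D_1$ is a cocircuit of a minor of $M'_k$, so its closure avoids $\Psi_k$ by (B3). This contradiction shows that $S$ is spanning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{intcor}]
First consider a pair $(M_0,M_1)$ of direct sums of nearly $\Gd$ matroids on a countable set $E$. Let $M=M_0\oplus M_1$ on $E\times\{0,1\}$, with pairs $\{e\}\times\{0,1\}$. Let $C\times\{0,1\}$ be its largest cowave and put $P=E\sm C$. A transversal witnessing this cowave is a covering for $(M_0.C,M_1.C)$. By Lemmas~\ref{basic}(2) and~\ref{classes}(1), Theorem~\ref{dense} applies to $M|(P\times\{0,1\})$. It gives a packing for $(M_0|P,M_1|P)$. So the pair satisfies Packing/Covering.

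By Proposition~\ref{reductions}, this proves Corollary~\ref{intcor}, and also Packing/Covering for pairs of direct sums of nearly $\Fs$ matroids. If $K$ is countable, then the cofinitary matroid $U^*_{1,K}$ is both $\Gd$ and $\Fs$. So the same proposition proves Theorem~\ref{main} for countable $K$.

For arbitrary $K$ we argue as in \cite{Joo2}. Let $E'$ be the set of elements that are non-loops in only countably many $M_k$. Let $K'$ be the countable set of those $k$ for which $E'$ contains a non-loop of $M_k$. Apply the theorem to $(M_k|E'\mid k\in K')$ to obtain a partition $E'=P\,\dot\cup\,C'$. For $k\notin K'$, the set $P$ consists of loops of $M_k$, so it is spanned by $\emptyset$. Choose distinct indices $k(e)\notin K'$ for the elements $e\in E\sm E'$ such that $e$ is not a loop of $M_{k(e)}$, and cover $e$ by the set $\{e\}$ in $M_{k(e)}/P$. Then $P$ and $E\sm P$ are as required.
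\end{proof}

\begin{rem}\label{exceptions}
In Theorem~\ref{dense} we may allow finitely many further summands that are nearly cofinitary. Replace each such summand $N$ by $((N^*)^{\rm fin})^*$. This is a cofinitary quotient of $N$, so density is preserved and we obtain a transversal spanning the modified matroid. By the dual of the argument for Lemma~\ref{classes}(2), adding finitely many elements makes it span $M$. So $M$ has a base that includes only finitely many pairs, and Lemma~\ref{augbase} removes these one at a time. In this way we also recover the result of \cite{Joo1} on nearly finitary and nearly cofinitary pairs.
\end{rem}

\section{Base packing and base covering}\label{graphs}

As in \cite{BC}, Packing/Covering yields criteria for the existence of a packing and of a covering.

\begin{cor}\label{criteria}
Let $(M_k\mid k\in K)$ be a family on $E$ as in Theorem~\ref{main}.
\begin{enumerate}
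\item It has a covering if and only if each family $(M_k|X\mid k\in K)$ with $X\se E$ that has a packing also has a covering.
\item It has a packing if and only if each family $(M_k.X\mid k\in K)$ with $X\se E$ that has a covering also has a packing.
\end{enumerate}
\end{cor}
\begin{proof}
Coverings pass to restrictions and packings pass to contractions, so the conditions are necessary. Conversely, take $E=P\,\dot\cup\,C$ from Theorem~\ref{main}. In (1), the condition gives a covering for the $M_k|P$, and its union with the covering for the $M_k.C$ is a covering of $E$. In (2), combine the packing for the $M_k|P$ with a packing for the $M_k.C$.
\end{proof}

It remains to find boundaries for the matroids of graphs. We may assume that the graphs are connected, since Theorem~\ref{main} allows direct sums. For an edge set $A$, let $\partial A$ be the set of vertices incident both with an edge in $A$ and with an edge outside $A$.

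Let $G$ be locally finite, with end compactification $|G|$, and let $\Psi$ be a Borel set of ends. By \cite{games}, there is a matroid $M_\Psi(G)$ whose circuits are the edge sets of the circles in $|G|$ that contain no end outside $\Psi$. Its cocircuits are the minimal nonempty cuts that have no end of $\Psi$ in their closure.

\begin{prop}\label{psi}
If $\Psi$ is a $\Gd$ set, then $M_\Psi(G)$ is a $\Gd$-matroid. If $\Psi$ is an $\Fs$ set, then it is an $\Fs$-matroid.
\end{prop}
\begin{proof}
Let $\hat E$ be the subspace of $|G|$ consisting of the ends and the midpoints of the edges. It is compact, metrisable and zero-dimensional. Conditions (B2) and (B3) hold by the description above.

Let $A$ be the set of edges in a clopen subset of $\hat E$. No end is in the closure of both $A$ and its complement. So $\partial A$ is finite, and the closures of these two edge sets in $|G|$ meet only in $\partial A$. Let $B$ and $B'$ be bases of $A$ and of its complement. A circle representing a circuit in $B\cup B'$ uses edges of both. It therefore contains an arc between two vertices of $\partial A$ that lies in the closure of $B$ and uses only ends in $\Psi$. As $B$ is independent, any two vertices are joined by at most one such arc. Deleting one edge from each of these finitely many arcs makes $B\cup B'$ independent. This proves (B1).
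\end{proof}

The \emph{Bean graph} is obtained from a double ray by joining one of its vertices to all the vertices on one side of it. Higgs showed that the finite cycles and double rays of a graph $G$ are the circuits of a matroid, the \emph{algebraic cycle matroid}, if and only if $G$ contains no subdivision of the Bean graph. Its cocircuits are the minimal nonempty cuts with a rayless side. See \cite{BD} for both facts.

\begin{prop}\label{algebraic}
The algebraic cycle matroid of a countable connected graph $G$ is a $\Gd$-matroid.
\end{prop}
\begin{proof}
For a finite vertex set $S$ and a component $C$ of $G-S$, let $E_C$ be the set of edges with an endvertex in $C$. The sets $E_C$ and the singletons generate a countable Boolean algebra of subsets of $E=E(G)$. Let $\hat E$ be its Stone space, with the edges identified with the principal ultrafilters. Let $\Psi$ consist of the non-principal ultrafilters $\omega$ with the following property: for every finite vertex set $S$ there are a finite $S'\supseteq S$ and a component $C$ of $G-S'$ such that $E_C\in\omega$ and $C$ has no neighbour in $S$. For each $S$ this is an open condition, so $\Psi$ is a $\Gd$ set.

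(B1) Every member $A$ of the algebra has finite $\partial A$. Let $B$ and $B'$ be bases of $A$ and of its complement. A circuit in $B\cup B'$ includes a path in $B$ between two vertices of $\partial A$, or a ray in $B$ starting in $\partial A$. Since $B$ contains no cycle or double ray, there are only finitely many such paths and rays. Deleting an edge from each makes $B\cup B'$ independent.

(B2) Let $D$ be a double ray and $S$ a finite vertex set. No vertex sends an infinite fan to $D$, since this would give a subdivision of the Bean graph. So there is a finite $S'\supseteq S$ such that the components $C$ and $C'$ of $G-S'$ containing the tails of $D$ have no neighbour in $S$. All but finitely many edges of $D$ lie in $E_C\cup E_{C'}$. Hence every non-principal ultrafilter in the closure of $D$ contains $E_C$ or $E_{C'}$.

(B3) By minimality, a cocircuit $D$ consists of the edges leaving some connected rayless vertex set $W$. Suppose that $\omega\in\Psi$ is in the closure of $D$. Choose finite sets $S_1\se S_2\se\cdots$, with $S_1$ meeting $W$, and components $C_i$ of $G-S_i$, such that $E_{C_i}\in\omega$ and $C_{i+1}$ has no neighbour in $S_i$. Then $C_{i+1}$ and its neighbourhood $N(C_{i+1})$ lie in $C_i$. In particular, the finite sets $N(C_i)$ are disjoint. As $D$ meets $E_{C_{i+1}}$, the set $W$ meets $C_i$, for every $i$. Take a spanning tree of $G[W]$ rooted in $S_1$. For each $i$ it contains a finite, nonzero number of paths from the root to $N(C_i)$, and each path to $N(C_{i+1})$ extends one to $N(C_i)$. K\"onig's Infinity Lemma gives a ray in $G[W]$, a contradiction.
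\end{proof}

Corollary~\ref{examples} now follows from Theorem~\ref{main}, Lemma~\ref{classes}(2) and Propositions~\ref{psi} and~\ref{algebraic}. The criteria of Corollary~\ref{criteria} hold for all these families. In particular, the covering theorem for algebraic trees of locally finite graphs in \cite{BC} extends to all countable graphs that have an algebraic cycle matroid, and there is a matching packing theorem.

\section{Overview}\label{overview}

On a countable ground set we have proved the following.
\begin{description}
\item[Packing/Covering] holds for every family of direct sums of nearly $\Gd$ matroids, and for every family of direct sums of nearly $\Fs$ matroids. It holds in particular for every family of nearly finitary matroids, and for every family of nearly cofinitary matroids.
\item[The base packing and base covering criteria] hold for the same families.
\item[Intersection] holds for $M$ and $N$ whenever $M$ is a direct sum of nearly $\Gd$ matroids and $N$ is a direct sum of nearly $\Fs$ matroids. For example, it holds for $M_\Psi(G)$ and $M_\Phi(H)$ under any bijection between the edge sets, provided that $\Psi$ is $\Gd$ and $\Phi$ is $\Fs$.
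\end{description}

The proof uses the $\Gd$ hypothesis only to exhaust the ends outside $\Psi$ by closed sets, one for each depth of the forest of cells. The dual argument exhausts $\Psi$ instead, and we do not know how to run the two arguments together. So the first case that our theorem does not reach is the following.

\begin{oque}
Do any two $\Gd$-matroids on the same ground set satisfy Intersection?
\end{oque}

\end{document}
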